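\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\zgot}{\mathfrak{z}}
\newcommand{\Xgot}{\mathfrak{X}}
\newcommand{\tagot}{\tilde{\agot}}
\newcommand{\tggot}{\tilde{\ggot}}
\newcommand{\tngot}{\tilde{\ngot}}
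\newcommand{\tpgot}{\tilde{\pgot}}
\newcommand{\tXgot}{\widetilde{\Xgot}}
\newcommand{\tFcal}{\widetilde{\Fcal}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\tgam}{\tilde{\gamma}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Eigenvalues, singular values, and the facets of real moment cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the facets of the cones relating the singular values of a matrix to those of its blocks, and we show that these cones are the same for real, complex and quaternionic matrices. The main tool is an extension of Ressayre's irredundancy theorem to every pair of real reductive groups.
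\end{abstract}

\tableofcontents

\section{Introduction}

Fix $p\geq q\geq 1$ and $n=p+q$, and cut the $n\times n$ complex matrices into four blocks $X_{ij}$, with $X_{11}$ of size $p\times p$. Write $\e(\cdot)$ for eigenvalues and $\s(\cdot)$ for singular values, both in decreasing order. We look for the minimal systems of inequalities of the cones
\begin{align*}
\Acal(p,q)&=\big\{(\e(X),\s(X_{12})),\ X=X^*\big\},\\
\Scal(p,q)&=\big\{(\s(X),\s(X_{12}),\s(X_{21})),\ X\in M_{n,n}(\C)\big\},\\
\Tcal(p,q)&=\big\{(\s(X),\s(X_{11}),\s(X_{22})),\ X\in M_{n,n}(\C)\big\}.
\end{align*}

Thompson \cite{T72} found interlacing inequalities for $\Tcal(p,q)$. The cone $\Acal(p,q)$ was described by Li-Poon and Fomin-Fulton-Li-Poon \cite{LP,FFLP}, and the description of $\Scal(p,q)$ was posed as a problem in \cite{FFLP}. Paradan \cite{P1} deduced from the O'Shea-Sjamaar Theorem \cite{OSS} complete, but very redundant, systems for the three cones.

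All three are instances of a cone $\Pi(G,\tG)$ attached to two real reductive groups $G\subset\tG$. For complex groups, Ressayre \cite{R10,R11} obtained an irredundant system and described the regular faces, that is, the faces meeting the interior of the Weyl chamber. This followed work of Berenstein-Sjamaar \cite{BS}, Knutson-Tao-Woodward \cite{KTW} and Belkale-Kumar \cite{BK}. For real groups, Kapovich-Leeb-Millson \cite{KLM} treated the diagonal embeddings. The shortest general list we know of is due to Paradan \cite{P2,P3}. It is defined by three conditions a), b), c), recalled in \S\ref{sec:conditions}, and it is applied to several matrix problems in Chapters 8--11 of the monograph \cite{P3}. That list is proved to be sufficient. Its minimality is conjectured for $\Acal(p,q)$ in the introduction of \cite{P3}.

\medskip

In \S\ref{sec:general}, we prove that Paradan's list is irredundant for every pair $G\subset\tG$. More precisely, conditions b) and c) characterize the inequalities that cut out regular faces, in any codimension and with no assumption on the pair (Theorem \ref{theo:main}). The proof adapts Ressayre's construction of invariants to the real setting, and does not use the results of \cite{P2,P3}.

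In \S\ref{sec:D}, we apply this to rectangular matrices with any number of rectangular diagonal blocks. Theorem \ref{theo:D} lists every facet exactly once, walls of the Weyl chamber included. It gives the minimal descriptions of $\Scal(p,q)$ and $\Tcal(p,q)$. For $1\times1$ blocks it reduces to the Thompson-Sing Theorem \cite{T77,Sing} (see \cite{LT} for a recent geometric proof).

In \S\ref{sec:A}, we prove Paradan's conjecture: his system for $\Acal(p,q)$ and that of \cite{FFLP}, both taken with multiplicity one, coincide and are minimal.

In the last section, we show that the cones of \S\ref{sec:D} do not change when $\C$ is replaced by $\R$ or $\Hbb$. For real matrices, this was known for $1\times 1$ blocks \cite{T77}, and for $\Scal(p,q)$ when $\s(X_{12})=\s(X_{21})$ \cite{FFLP}.

For an arbitrary pair $G\subset\tG$, we do not classify the walls that are facets. We do so only for the matrix cones.

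\section*{Notations}

\begin{itemize}
\item $[N]=\{1,\ldots,N\}$. For $A\subset[N]$, we put $A^o=\{N+1-a,\ a\in A\}$, $A^c=[N]\setminus A$ and $|x|_A=\sum_{a\in A}x_a$. The indicator vector of $A$ is $1_A$.
\item $\mu(A)$ is the partition with parts $\sharp\{j<a,\ j\notin A\}$, for $a\in A$.
\item $\R^\ell_{++}=\{x_1\geq\cdots\geq x_\ell\geq0\}$.
\item For $X\in M_{m,n}(\C)$, we put $\widehat{X}=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. For $x\in\R^\ell$ with $\ell=\min(m,n)$, we put $\widehat{x}=(x_1,\ldots,x_\ell,0,\ldots,0,-x_\ell,\ldots,-x_1)\in\R^{m+n}$. Thus $\e(\widehat{X})=\widehat{\s(X)}$.
\item If $E$ is stable under $\ad\gamma$, then $E^{\gamma=a}$ is an eigenspace, $E^{\gamma<0}$ is the sum of the negative eigenspaces, and $\Tr(\gamma\,|\,E)$ is the trace of $\ad\gamma$ on $E$.
\end{itemize}

\section{Some classical results}

\subsection{Real reductive pairs}

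Let $G_\C\subset\tG_\C\subset GL_d(\C)$ be connected algebraic groups, stable under transposition and under complex conjugation. Let $G$ be the identity component of $G_\C\cap GL_d(\R)$, let $K=G\cap SO_d(\R)$ and $U=G_\C\cap U_d$, and let $\ggot=\kgot\oplus\pgot$ be the Cartan decomposition. The same letters with a tilde refer to $\tG_\C$. We use the scalar product $(Y,Y')=\Tr(Y\,{}^tY')$ on $\tggot$. The orthogonal projection $\pi:\tggot\to\ggot$, which we extend $\C$-linearly, is $G$-equivariant and commutes with $\theta(Y)=-{}^tY$.

Choose maximal abelian subspaces $\agot\subset\tagot$ of $\pgot\subset\tpgot$, and any two closed Weyl chambers $\agot_+$, $\tagot_+$. Let $\tW$ be the Weyl group of $\tagot$. An element of $\agot$ or $\tagot$ is {\em rational} if its eigenvalues on $\C^d$ are rational. Denote by $\lambda(Y)$ the point of $\agot_+$ in the $K$-orbit of $Y\in\pgot$, and define $\tilde\lambda$ likewise. The cone $\Pi=\Pi(G,\tG)$ is the image of
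$$
\Phi:\tpgot\longrightarrow\tagot_+\times\agot_+,\qquad \Phi(X)=\big(\tilde\lambda(X),\lambda(\pi X)\big).
$$
It projects onto $\tagot_+$ and onto $\agot_+$. A point of $\Pi$ is {\em regular} if it lies on no wall of $\tagot_+\times\agot_+$, and a face is {\em regular} if it contains a regular point.

\subsection{The O'Shea-Sjamaar Theorem and semi-invariants}

\begin{theorem}[{\cite[\S3]{OSS}}]\label{theo:OSS}
For $\txi\in\tpgot$ and $\xi\in\pgot$, we have $\xi\in\pi(\tK\txi)$ if and only if $\xi\in\pi(\tU\txi)$.
\end{theorem}

Let $\ngot$ be the sum of the positive root spaces of $\agot$ in $\ggot$, let $\ngot^-=\theta\ngot$, and let $Z$ be the centralizer of $\agot$ in $G_\C$. We use the parabolic subgroups
$$
P=Z\exp(\ngot_\C)\subset G_\C,\qquad \tP^-=\widetilde{Z}\exp(\tngot^-_\C)\subset\tG_\C .
$$
A character $\chi$ of $P$ has {\em weight} $\xi\in\agot$ if $d\chi=\Tr(\xi\,\cdot)$. Every character defined over $\R$ has a rational weight, and every rational $\xi$ has a positive multiple which is a weight. The same holds for $\tP^-$. A {\em semi-invariant of weight} $(\txi,\xi)$ is a non-zero $f\in\C[\tG_\C]$ such that
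$$
f(\tilde{b}\,g\,b)=\tilde\chi(\tilde{b})\,f(g)\,\chi(b),\qquad \tilde{b}\in\tP^-,\ b\in P,
$$
where $\tilde\chi$ and $\chi$ have weights $\txi$ and $\xi$.

\begin{proposition}\label{prop:semi}
$\Pi$ is a rational convex polyhedral cone. A rational point of $\tagot\times\agot$ belongs to $\Pi$ if and only if it has a positive multiple which is the weight of a semi-invariant.
\end{proposition}

{\em Proof:} Embed $\agot_+$ and $\tagot_+$ in Weyl chambers of $G_\C$ and $\tG_\C$. In the product of these chambers, the pairs such that $\xi\in\pi(\tU\txi)$ form a rational convex polyhedral cone. Its rational points are those for which the irreducible module $V_{M\xi}$ occurs in $\widetilde{V}_{M\txi}$ for some $M\geq1$ (see \cite{BS,Brion}). By Theorem \ref{theo:OSS}, $\Pi$ is the intersection of this cone with the rational subspace $\tagot\times\agot$. When $\xi\in\agot_+$, the highest weight line of $V_\xi$ is $P$-stable, and similarly for $\tG_\C$. By the Peter-Weyl Theorem, the semi-invariants of weight $(\txi,\xi)$ are therefore the functions $g\mapsto\varphi(gv)$, where $\varphi$ is a lowest weight vector of $\widetilde{V}_{\txi}^*$ and $v\in\widetilde{V}_{\txi}$ is a highest weight vector of weight $\xi$ for $G_\C$. $\Box$

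\subsection{Littlewood-Richardson coefficients}\label{sec:LR}

Let $c^{\mu}_{\mu^1,\ldots,\mu^k}$ be the coefficient of the Schur function ${\bf s}_\mu$ in ${\bf s}_{\mu^1}\cdots{\bf s}_{\mu^k}$. Take $N=\sum N_i$, and subsets $A\subset[N]$, $B_i\subset[N_i]$ with $\sharp A=\sum\sharp B_i$. Put $c=c^{\mu(A)}_{\mu(B_1),\ldots,\mu(B_k)}$. We need the following standard facts (see \cite{BS} and \cite[\S2]{P1}).
\begin{itemize}
\item[(L1)] The coefficients are unchanged when all the partitions are transposed. A non-zero coefficient stays non-zero when all the partitions are multiplied by $2$.
\item[(L2)] Suppose that $|\mu(A)|=\sum|\mu(B_i)|$. Let $V_i\subset\C^{N_i}$ run over the Schubert cell through the coordinate subspace $\C^{B_i}$, which has dimension $|\mu(B_i)|$. Exactly $c$ of the sums $\bigoplus V_i$ lie in a generic translate of the opposite cell through $\C^A$, which has codimension $|\mu(A)|$.
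\item[(L3)] If $c\neq0$, every Hermitian matrix $Y$ with diagonal blocks $Y_i$ of sizes $N_i$ satisfies $|\e(Y)|_A\geq\sum_i|\e(Y_i)|_{B_i}$.
\end{itemize}

\section{The cone $\Pi(G,\tG)$}\label{sec:general}

\subsection{Admissible elements, Schubert calculus and polarized trace}\label{sec:conditions}

Let $\Sigma\subset\agot^*$ be the set of non-zero weights of $\agot$ on $\tggot/\ggot$, and let $\zgot\subset\agot$ be their common kernel. We write $\rk$ for the dimension of a linear span.

For a rational $\gamma\in\agot$, let $\tQ\subset\tG_\C$ be the parabolic subgroup with Lie algebra $\tggot_\C^{\gamma\geq0}$, and let $Q=\tQ\cap G_\C$. We have an embedding
$$
\iota:\Fcal=G_\C/Q\hookrightarrow\tFcal=\tG_\C/\tQ,
$$
and we call $o$ the base point. If $\tgam=\tw\gamma$ with $\tw\in\tW$, we put $\Xgot^o=P\,o$ and $\tXgot^o=\tP^-\tw\,o$, with closures $\Xgot\subset\Fcal$ and $\tXgot\subset\tFcal$. These are Schubert varieties, and
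$$
\dim_\C\Xgot=\dim\ngot^{\gamma<0},\qquad{\rm codim}_\C\,\tXgot=\dim\tngot^{\tgam<0}.
$$
We consider three conditions on the pair $(\tgam,\gamma)$:
\begin{itemize}
\item[a)] $\rk(\Sigma\cap\gamma^\perp)=\rk\Sigma-1$;
\item[b)] $[\Xgot]\cdot\iota^*[\tXgot]=[pt]$ in $H^*(\Fcal,\Z)$;
\item[c)] $\Tr(\gamma\,|\,\ngot^{\gamma<0})=\Tr(\tgam\,|\,\tngot^{\tgam<0})$.
\end{itemize}
They are the conditions of \cite{P2}, with two changes of presentation. Our pair is written there $(\tw\gamma,w_0w\gamma)$ with $\gamma$ antidominant, and our a) leaves out the elements of $\zgot$.

\subsection{Description of the regular faces}

\begin{theorem}\label{theo:main}
For a rational pair $(\tgam,\gamma)\in\tagot\times\agot$, the following statements are equivalent:
\begin{enumerate}
\item The inequality
\begin{equation}\label{eq:ineq}
(\txi,\tgam)\geq(\xi,\gamma)
\end{equation}
holds on $\Pi$, and is an equality at some regular point of $\Pi$.
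\item $\tgam\in\tW\gamma$, and conditions {\rm b)} and {\rm c)} hold.
\end{enumerate}
In this case, the face $F$ cut out by (\ref{eq:ineq}) has codimension $\rk\Sigma-\rk(\Sigma\cap\gamma^\perp)$ in $\Pi$. Moreover, for each $(\txi,\xi)\in F$, there is $\tk\in\tK$ such that $\tk\tgam=\gamma$ and $\pi(\tk\txi)=\xi$.
\end{theorem}

Since $\Pi$ is rational, every regular face arises in this way. The next corollary covers the setting of \cite{P2}, where the assumption made on ideals implies that $\zgot$ is central.

\begin{corollary}\label{cor:minimal}
Suppose that $\zgot$ is central in $\tggot$. Inside $\tagot_+\times\agot_+$, the cone $\Pi$ is defined by the equation $\txi-\xi\perp\zgot$ and by the inequalities (\ref{eq:ineq}), where $\gamma$ is rational and orthogonal to $\zgot$, $\tgam\in\tW\gamma$, and {\rm a), b), c)} hold. These pairs, taken up to a positive scalar, are in bijection with the regular facets of $\Pi$. In particular, none of these inequalities can be omitted.
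\end{corollary}

{\em Proof:} The equation holds on $\Pi$, and by Lemma \ref{lem:dim} below it defines the linear span of $\Pi$. The inequality of a facet is therefore unique up to a positive scalar and to the addition of $(z,z)$, $z\in\zgot$. A facet that is not regular lies in a wall. The regular ones are given by Theorem \ref{theo:main}. $\Box$

\begin{remark}
The sufficiency of the list in Corollary \ref{cor:minimal} is Paradan's theorem \cite{P2,P3}. The new part of Theorem \ref{theo:main} is the implication $2\Rightarrow1$ with the codimension formula, and the treatment of faces other than facets. For $\tG=G^s$, it shows that Paradan's refinement of the Kapovich-Leeb-Millson inequalities is irredundant.
\end{remark}

We will use the following normalization. If $\tgam=\tw\gamma$, replace $\tagot_+$ by $\tw^{-1}\tagot_+$. This applies $\tw^{-1}$ to the first factor of $\Pi$ and replaces $\tXgot$ by a translate. Hence, once $\tgam\in\tW\gamma$ is known, {\em we may assume that $\tgam=\gamma$}.

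\subsection{The dimension of $\Pi$}

Let $\Ucal\subset\tpgot$ be the dense open set where $\Phi(X)$ is regular. The map $\Phi$ is analytic on $\Ucal$. Suppose that $X=\tk\txi\in\Ucal$ and $\pi X=\xi$, with $\txi\in\tagot_+$ and $\xi\in\agot_+$. For $\tilde z\in\tagot$ and $z\in\agot$, the gradient at $X$ of $(\tilde\lambda(\cdot),\tilde z)-(\lambda(\pi\,\cdot),z)$ is
\begin{equation}\label{eq:grad}
\tk\tilde z-z .
\end{equation}

\begin{lemma}\label{lem:dim}
The codimension of $\Pi$ in $\tagot\times\agot$ is $\dim\zgot=\dim\agot-\rk\Sigma$.
\end{lemma}

{\em Proof:} The map $\Phi$ is continuous and semi-algebraic, so $\dim\Pi$ is the generic rank of $\Phi$ on $\Ucal$. By $K$-invariance, we may compute it at a point $X$ as above. The centralizer of $X$ in $\tpgot$ is $\tk\tagot$. So by (\ref{eq:grad}), the corank of $d\Phi$ at $X$ is the dimension of
$$
\agot\cap\tk\tagot=\{z\in\agot,\ [z,X-\xi]=0\}.
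$$
Here $X-\xi\in\tpgot\cap\ggot^\perp$, and $\ggot^\perp\simeq\tggot/\ggot$. If $V\in\ggot^\perp$ has weight $\beta\in\Sigma$, then $V-\theta V$ lies in $\tpgot\cap\ggot^\perp$ and has $V$ as its component of weight $\beta$. Hence a generic $X-\xi$ has a non-zero component of each weight in $\Sigma$, and its centralizer in $\agot$ is $\zgot$. $\Box$

\subsection{Proof of $1\Rightarrow2$}

We use a second-order argument, in the spirit of Vergne-Walter \cite{VW}. Let $(\txi,\xi)\in\Pi$ be a regular point where (\ref{eq:ineq}) is an equality, and choose $X=\tk\txi$ with $\pi X=\xi$. The function $(\tilde\lambda(\cdot),\tgam)-(\lambda(\pi\,\cdot),\gamma)$ has a minimum at $X$, so $\tk\tgam=\gamma$ by (\ref{eq:grad}). Two elements of $\tagot$ that are $\tK$-conjugate are $\tW$-conjugate, hence $\tgam\in\tW\gamma$. We normalize so that $\tgam=\gamma$. Then $\tk\gamma=\gamma$ and $[X,\gamma]=0$.

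\subsubsection*{The trace condition}

Consider the symmetric bilinear form $\omega(V,V')=([X,V],V')$ on $\tggot$. On $\ggot$, it equals $([\xi,V],V')$. Fix $a>0$. Since $\xi$ and $\txi$ are regular, $\omega$ is non-degenerate on $\ggot^{\gamma=a}$ and on $\tggot^{\gamma=a}$. Its negative indices on these two spaces are
$$
\dim(\ngot^-)^{\gamma=a}=\dim\ngot^{\gamma=-a}\qquad{\rm and}\qquad\dim(\tngot^-)^{\gamma=a}=\dim\tngot^{\gamma=-a}.
$$
Let $V\in\tggot^{\gamma=a}$ be $\omega$-orthogonal to $\ggot^{\gamma=a}$, which means that $\pi[X,V]=0$. Put $\kappa=V+\theta V\in\tilde\kgot$ and $X_t=e^{t\ad\kappa}X$. We have
$$
[X,\kappa]=[X,V]-\theta[X,V],\qquad[\gamma,\kappa]=a(V-\theta V).
$$
In particular $\pi[X,\kappa]=0$, so $\pi X_t=\xi+\frac{t^2}{2}\pi[\kappa,[\kappa,X]]+O(t^3)$. Therefore
$$
(\lambda(\pi X_t),\gamma)=(\xi,\gamma)-\tfrac{t^2}{2}\big([X,\kappa],[\gamma,\kappa]\big)+O(t^3)=(\xi,\gamma)-a\,\omega(V,V)\,t^2+O(t^3).
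$$
As $\tilde\lambda(X_t)=\txi$, inequality (\ref{eq:ineq}) forces $\omega(V,V)\geq0$. The two negative indices are thus equal:
$$
\dim\ngot^{\gamma=-a}=\dim\tngot^{\gamma=-a},\qquad\forall a>0 .
$$
This gives c). It also shows that $\Xgot$ and $\tXgot$ have complementary dimensions in $\tFcal$.

\subsubsection*{The cohomological condition}

By the projection formula, it suffices to show that $\Xgot$ and $\tk\tXgot$ meet only at $o$, and transversally. Their tangent spaces at $o$ are the subspaces $\ngot_\C^{\gamma<0}$ and $\tk(\tngot_\C^-)^{\gamma<0}$ of $\tggot_\C^{\gamma<0}$. The Hermitian extension of $\omega$ is positive definite on the first and negative definite on the second. So the intersection is transverse at $o$.

Embed $\tFcal$ as the orbit of a line $o=[v]$ in an irreducible $\tG_\C$-module $E$, where $\tQ$ acts on $v$ by a character with differential $M\Tr(\gamma\,\cdot)$, $M>0$. Fix a $\tU$-invariant Hermitian product, and put $R_Y([u])=\langle Yu,u\rangle/(M\|u\|^2)$ for $Y\in\tpgot$. Then $R_Y(k\,o)=\Tr(Yk\gamma k^{-1})$ for $k\in\tU$. Since $\Fcal=U\,o$, it follows that $R_X=R_\xi$ on $\Fcal$.

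We have $\Xgot^o=\exp(\ngot_\C)\,o$, and $\ngot_\C$ strictly raises the eigenvalues of $\xi$. Hence $\Xgot\subset\mathbb{P}(\C v\oplus E')$, where $E'$ is the sum of the eigenspaces of $\xi$ with eigenvalue $>M(\xi,\gamma)$. So $R_\xi>(\xi,\gamma)$ on $\Xgot\setminus\{o\}$. In the same way $R_{\txi}\leq(\txi,\gamma)$ on $\tXgot$, so that $R_X\leq(\txi,\gamma)=(\xi,\gamma)$ on $\tk\tXgot$. Thus $\Xgot\cap\tk\tXgot=\{o\}$, and b) holds. $\Box$

\subsection{Proof of $2\Rightarrow1$ and of the last two assertions}

This part follows Ressayre's method \cite{R10}. Two points are specific to real groups: the boundary divisor must be defined over $\R$, and the dimension is computed by Lemma \ref{lem:dim}.

We normalize so that $\tgam=\gamma$, and rescale $\gamma$ so that it generates a one-parameter subgroup $t\mapsto t^\gamma$. This subgroup lies in both $P$ and $\tP^-$. Let $L\subset\tL$ be the centralizers of $\gamma$ in $G_\C\subset\tG_\C$. They form a pair of the kind we consider, with the same $\agot\subset\tagot$ and with parabolic subgroups $P\cap L$ and $\tP^-\cap\tL$. Let $\Pi_L\subset\tagot\times\agot$ be its cone. As $\gamma$ is central in $\tL$, we have $(\txi,\gamma)=(\xi,\gamma)$ on $\Pi_L$. We denote by $u\mapsto u_0=\lim_{t\to0}t^\gamma u\,t^{-\gamma}$ the Levi projection $\tQ\to\tL$.

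\subsubsection*{A birational map}

The group $H=\tP^-\times P$ acts on $\tG_\C$ by $(\tilde b,b)\cdot g=\tilde b\,g\,b^{-1}$. Put $H_0=(\tP^-\cap\tQ)\times(P\cap Q)$. The variety
$$
\mathcal{Y}=\big\{(g,y)\in\tG_\C\times\Xgot^o,\ gy\in\tXgot^o\big\}\ \simeq\ H\times_{H_0}\tQ
$$
is smooth and irreducible. The projection $\phi:\mathcal{Y}\to\tG_\C$ is $H$-equivariant, is defined over $\R$, and has image $\tP^-\tQ P$. By b) and Kleiman's transversality theorem \cite{Kl}, its generic fiber is a single point. So $\phi$ is birational. By Zariski's Main Theorem, $\phi$ maps its \'etale locus isomorphically onto an open set $\Omega\subset\tG_\C$. This open set is stable under $H$ and under complex conjugation.

Let $u\in\tQ$. The map $\phi$ is \'etale at $(u,o)$ exactly when $u\Xgot^o$ and $\tXgot^o$ are transverse at $o$. This means that the linear map induced by ${\rm Ad}(u)$,
$$
\ngot_\C^{\gamma<0}\longrightarrow T_o\tFcal/T_o\tXgot^o\simeq\tngot_\C^{\gamma<0},
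$$
has a non-zero determinant $J(u)$. Since $\phi$ is generically \'etale, $J\not\equiv0$. Condition c) says that $J(t^\gamma u\,t^{-\gamma})=J(u)$, whence $J(u)=J(u_0)$. We conclude that
\begin{equation}\label{eq:meets}
\Omega\cap\tL\neq\emptyset .
\end{equation}

\subsubsection*{Restriction of semi-invariants}

Let $f$ be a semi-invariant of weight $(\txi,\xi)$. It is not identically zero on $\tQ$, because $\tP^-\tQ P$ is dense. For $u\in\tQ$, we have
$$
f(t^\gamma u\,t^{-\gamma})=t^{(\txi,\gamma)-(\xi,\gamma)}f(u),
$$
and the left-hand side tends to $f(u_0)$ as $t\to0$. Hence $(\txi,\gamma)\geq(\xi,\gamma)$, and in case of equality $f|_{\tL}\neq0$. By Proposition \ref{prop:semi}, inequality (\ref{eq:ineq}) holds on $\Pi$, and the face $F$ it cuts out is contained in $\Pi_L$. This inclusion is the last assertion of the theorem.

\subsubsection*{Extension of semi-invariants}

Let $D$ be the union of the components of codimension one of $\tG_\C\setminus\Omega$. The Picard group of $\tG_\C$ is finite \cite{KKV}, so $D$ is the zero set of a regular function $h_0$ (we take $h_0=1$ if $D=\emptyset$). Since $D$ is stable under conjugation, it is also the zero set of
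$$
h(g)=h_0(g)\,\overline{h_0(\bar g)},
$$
which is defined over $\R$. The connected group $H$ preserves each component of $D$, so $h(\tilde b\,g\,b)/h(g)$ is an invertible regular function on $H\times\tG_\C$. By Rosenlicht's theorem \cite{KKV}, it is a character of this group, and it is trivial on $\tG_\C$. It is defined over $\R$, because $h$ is. Therefore $h$ is a semi-invariant, with a weight $\delta\in\tagot\times\agot$. By (\ref{eq:meets}), $h|_{\tL}\neq0$. So $\delta\in\Pi\cap\Pi_L$, and consequently $\delta\in F$.

Now let $f$ be a semi-invariant on $\tL$, with weight $\eta\in\Pi_L$. Its characters $\tilde\chi,\chi$ factor through $\widetilde{Z}$ and $Z$, so they extend to $\tP^-$ and $P$. The Levi projection maps $\tP^-\cap\tQ$ to $\tP^-\cap\tL$ and $P\cap Q$ to $P\cap L$, and it preserves these characters. Hence the formula
$$
f'\big(\tilde b\,u\,b^{-1},\,b\,o\big)=\tilde\chi(\tilde b)\,f(u_0)\,\chi(b)^{-1}
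$$
defines a non-zero regular function on $\mathcal{Y}$. Viewed through $\phi$, it is a rational function on $\tG_\C$ that is regular on $\Omega$, so its poles lie in $D$. For $M$ large, $h^Mf'$ is then a semi-invariant on $\tG_\C$, of weight $\eta+M\delta$. This weight lies in $\Pi$ and makes (\ref{eq:ineq}) an equality, so it lies in $F$. Thus $\eta\in{\rm Vect}(F)$, and we have proved that
$$
{\rm Vect}(F)={\rm Vect}(\Pi_L).
$$

The space ${\rm Vect}(\Pi_L)$ projects onto $\tagot$ and onto $\agot$. So $F$ is contained in no wall and, being convex, it contains a regular point. Finally, the set of weights of the pair $L\subset\tL$ is $\Sigma\cap\gamma^\perp$. Lemma \ref{lem:dim}, applied to $\Pi$ and to $\Pi_L$, gives the codimension of $F$. The proof of Theorem \ref{theo:main} is complete. $\Box$

\section{The cones $\Scal(p,q)$, $\Tcal(p,q)$ and $\Dcal({\bf m},{\bf n})$}\label{sec:D}

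\subsection{Matrices with diagonal blocks}

Let ${\bf m}=(m_1,\ldots,m_k)$ and ${\bf n}=(n_1,\ldots,n_k)$ be sequences of non-negative integers such that $N_i=m_i+n_i\geq1$. In this section and in \S\ref{sec:real}, we put
$$
m=\textstyle\sum m_i,\quad n=\sum n_i,\quad N=m+n,\quad\ell=\min(m,n),\quad\ell_i=\min(m_i,n_i).
$$
An $m\times n$ matrix $X$ has diagonal blocks $X_{ii}$ of sizes $m_i\times n_i$, and we define
$$
\Dcal=\Dcal({\bf m},{\bf n})=\big\{(\s(X);\s(X_{11}),\ldots,\s(X_{kk})),\ X\in M_{m,n}(\C)\big\}.
$$
Its points are written $(x;s^1,\ldots,s^k)$. Then $\Tcal(p,q)=\Dcal((p,q),(p,q))$. Exchanging the two block columns shows that $\Scal(p,q)=\Dcal((p,q),(q,p))$.

We take $G=\prod U(m_i,n_i)\subset\tG=U(m,n)$, whose complexifications are $\prod GL_{N_i}(\C)\subset GL_N(\C)$. Here $\tpgot=\{\widehat{X},\ X\in M_{m,n}(\C)\}$, and $\pi$ keeps the diagonal blocks of $X$. We have $\tagot\simeq\R^\ell$ and $\agot\simeq\prod\R^{\ell_i}$, the chambers are $\R^\ell_{++}$ and $\prod\R^{\ell_i}_{++}$, and $\tW$ is the group of signed permutations. Thus $\Dcal=\Pi(G,\tG)$.

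\subsection{The facets of $\Dcal({\bf m},{\bf n})$}

Call $A\subset[N]$ {\em polarized} if $A\cap A^o=\emptyset$ and $A\subset[\ell]\cup[\ell]^o$. Subsets of $[N_i]$ are treated in the same way, with $\ell_i$ in place of $\ell$. For a polarized $A$, let $\bar\mu(A)$ be the partition with parts $\sharp\{j<a,\ j\notin A\cup A^o\}$, for $a\in A$, and put
\begin{equation}\label{eq:nu}
\nu(A)=|\mu(A)|-|\bar\mu(A)|=\sharp\{(a,a')\in A\times A,\ a+a'>N+1\}.
\end{equation}

\begin{theorem}\label{theo:D}
Let $k\geq2$. The cone $\Dcal({\bf m},{\bf n})$ has non-empty interior.
\begin{enumerate}
\item Its regular facets are given, each exactly once, by the inequalities
\begin{equation}\label{eq:D}
|\widehat{x}|_A\ \geq\ |\widehat{s^1}|_{B_1}+\cdots+|\widehat{s^k}|_{B_k},
\end{equation}
where $A\subset[N]$ and $B_i\subset[N_i]$ are polarized, $r_i=\sharp B_i$, $r=\sharp A=\sum r_i$, and
\begin{itemize}
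\item[i)] either $r=1$, or at least two of the $r_i$ are non-zero;
\item[ii)] either $r_i=\ell_i$ for all $i$, or $2r_i<N_i$ for at least two indices $i$;
\item[iii)] $c^{\mu(A)}_{\mu(B_1),\ldots,\mu(B_k)}=c^{\bar\mu(A)}_{\bar\mu(B_1),\ldots,\bar\mu(B_k)}=1$.
\end{itemize}
\item Suppose that all the $m_i$ and $n_i$ are positive. Then every wall of $\R^\ell_{++}\times\prod\R^{\ell_i}_{++}$ defines a facet, except the wall $x_1=x_2$ when $m=n=2$.
\end{enumerate}
\end{theorem}

For two blocks, i) and ii) take the following form.

\begin{corollary}\label{cor:ST}
The minimal systems of $\Tcal(p,q)$ and $\Scal(p,q)$ consist of the inequalities of the Weyl chamber, without $x_1\geq x_2$ if $p=q=1$, and of the inequalities (\ref{eq:D}) that satisfy iii) and have the following cardinalities.
\begin{itemize}
\item For $\Tcal(p,q)$: $(r_1,r_2)$ belongs to $([p-1]\times[q-1])\cup\{(p,q)\}$, or is $(1,0)$ with $p>1$, or is $(0,1)$ with $q>1$.
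\item For $\Scal(p,q)$ with $p>q$: $(r_1,r_2)$ belongs to $([q]\times[q])\cup\{(1,0),(0,1)\}$.
\end{itemize}
For $p=q$, the two cones coincide.
\end{corollary}

\subsection{Proof of Theorem \ref{theo:D}}

\subsubsection*{Admissible elements}

The weights of $\agot$ on $\C^{N_i}$ are the coordinates of the $i$-th block, their opposites, and $0$ if $m_i\neq n_i$. The elements of $\Sigma$ are the non-zero differences of two weights taken in different blocks. Fix $\gamma\in\agot$. After changing signs, we may suppose that its coordinates are non-negative. Let $C_a$ be the set of coordinates of $\gamma$ equal to $a$. A vector $z\in\agot$ is killed by $\Sigma\cap\gamma^\perp$ if and only if:
\begin{itemize}
\item $z$ is constant on $C_a$, for each $a>0$ such that $C_a$ meets at least two blocks;
\item $z$ vanishes on $C_0$, in case $\gamma$ has a non-zero kernel on at least two of the $\C^{N_i}$.
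\end{itemize}
Taking $\gamma=0$ gives $\zgot=0$, so $\Dcal$ has non-empty interior by Lemma \ref{lem:dim}.

Condition a) asks that these vectors $z$ form a line. This happens exactly when $\gamma$ has a single non-zero value, and the numbers $r_i$ of non-zero coordinates in the blocks satisfy i) and ii). We take this value to be $1$ and restore the signs. Then $\gamma=(\gamma^1,\ldots,\gamma^k)$ with $\widehat{\gamma^i}=1_{B_i}-1_{B_i^o}$ and $B_i$ polarized. The elements of $\tW\gamma$ are given by $\widehat{\tgam}=1_A-1_{A^o}$, with $A$ polarized of cardinality $r$, and (\ref{eq:ineq}) becomes (\ref{eq:D}). By Corollary \ref{cor:minimal}, part 1 follows from the next lemma.

\subsubsection*{Cohomological conditions}

The lemma is a case of the multiplicative formula of Ressayre-Richmond \cite{RR}, which is used for the same purpose in \cite{P3}. We include a proof.

\begin{lemma}\label{lem:product}
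Conditions {\rm b)} and {\rm c)} hold if and only if iii) holds.
\end{lemma}

{\em Proof:} Call $c$ and $\bar c$ the two coefficients in iii). Use bases in which $x\in\tagot$ and $s^i$ act diagonally, by $\widehat{x}$ and $\widehat{s^i}$. Counting upper triangular entries gives
$$
\dim\tngot^{\tgam=-1}=2|\bar\mu(A)|,\qquad\dim\tngot^{\tgam=-2}=\nu(A),
$$
and similarly for each factor of $G$. So c), together with the equality of dimensions contained in b), is equivalent to
\begin{equation}\label{eq:degrees}
|\bar\mu(A)|=\textstyle\sum_i|\bar\mu(B_i)|\qquad{\rm and}\qquad\nu(A)=\sum_i\nu(B_i).
\end{equation}
These relations also follow from $c\,\bar c\neq0$. We may therefore assume (\ref{eq:degrees}), and it remains to show that $[\Xgot]\cdot\iota^*[\tXgot]=c\,\bar c\,[pt]$.

The variety $\tFcal$ consists of the flags $V\subset V'$ in $\C^N$ of dimensions $r$ and $N-r$. The subvariety $\Fcal$ consists of the sums of flags $V_i\subset V_i'$ in $\C^{N_i}$ of dimensions $r_i$ and $N_i-r_i$. The cell $\tXgot^o$ is the opposite Schubert cell through $\C^A\subset\C^{(A^o)^c}$. It is defined by two conditions:
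\begin{itemize}
\item $V'$ lies in the Grassmannian cell with partition $\mu((A^o)^c)$, which is the transpose of $\mu(A)$;
\item for the flag induced on $V'$, the subspace $V$ lies in the cell with partition $\bar\mu(A)$.
\end{itemize}
The factors of $\Xgot^o$ are described in the same way by the $B_i$.

We count the points of $\Xgot^o\cap g\tXgot^o$ for generic $g\in GL_N(\C)$. By (L1) and (L2), there are $c$ possibilities for $V'=\bigoplus V'_i$. By (L2) again, each of them carries $\bar c$ subspaces $V$, provided that the flag induced on $V'$ by $g$ is generic. To check this, note that the pairs $(g,V')$ satisfying the conditions on $V'$ form an irreducible variety of dimension $N^2$. For fixed $V'$, the stabilizer of $V'$ in $GL_N(\C)$ acts on the possible $g$, and it permutes the flags of $V'$ transitively. So the pairs that induce a non-generic flag lie in a proper closed subset, whose projection to $GL_N(\C)$ is not dense. $\Box$

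\subsubsection*{The walls}

We now suppose that $m_i,n_i\geq1$. Let $\varpi_a=(1,\ldots,1,0,\ldots,0)$, with $a$ ones. Say that $(a;b)=(a;b_1,\ldots,b_k)$ is {\em realized} if some partial permutation matrix has $a$ ones, exactly $b_i$ of which lie in $X_{ii}$. In that case $(\varpi_a;\varpi_{b_1},\ldots,\varpi_{b_k})\in\Dcal$. Put $|b|=\sum b_i$ and $\beta=\sum(\ell_i-1)\leq\ell-2$. The following tuples are realized:
\begin{itemize}
\item[(R1)] $(|b|;b)$, whenever $0\leq b_i\leq\ell_i$ for all $i$;
\item[(R2)] $(|b|+1;b)$ and $(|b|+2;b)$, whenever $b_i<\ell_i$ for all $i$;
\item[(R3)] $(a;b)$ for $|b|\leq a\leq\ell$, when $b=(\ell_i)_i$ or $b=(\ell_i-1)_i$.
\end{itemize}
The first two are clear. In the first case of (R3), an unused row and an unused column never belong to the same block, so ones can be added up to rank $\ell$. In the second case, we reach the same situation after placing $k$ off-diagonal ones along a cyclic permutation of the blocks. Deleting off-diagonal ones gives the smaller values of $a$.

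A wall is spanned by all the edges $\varpi$ of the chamber but one. Take a linear form that vanishes on the intersection of $\Dcal$ with this wall; we must show that it vanishes on the wall. Write its value at $(\varpi_a;\varpi_{b_1},\ldots,\varpi_{b_k})$ as $f(a)-\sum g_i(b_i)$, with $f(0)=g_i(0)=0$. Then $f(a)=\sum g_i(b_i)$ for every realized tuple that avoids the missing edge.

{\bf First case:} the missing edge is $a=j$. By (R1)--(R3), $f$ is constant on $\{d,d+1,d+2\}\setminus\{j\}$ for $0\leq d\leq\beta$, and on $[\beta,\ell]\setminus\{j\}$. Hence $f=0$ outside $j$. Tuples with a single non-zero $b_i$ then give $g_i(b)=0$, unless $b=\ell_i=j$. If $\ell_i=j$, then (R1) gives $g_i(\ell_i)=-g_h(1)$ for every $h\neq i$. So we are done, unless $j=1$ and $\ell_h=1$ for all $h$. In that situation $g_i(1)+g_h(1)=0$ for all $i\neq h$, which is enough if $k\geq3$. If $k=2$ and one block, say the second, is not $1\times1$, then $(2;0,1)$ is realized, and $g_2(1)=g_1(1)=0$. There remains the case $m=n=2$. There the inequalities $x_1-x_2\geq|s^1_1-s^2_1|$, given by part 1, show that the wall is not a facet.

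{\bf Second case:} the missing edge is $b_h=j$. By (R1), $g_i(b)=f(b)$ for $(i,b)\neq(h,j)$, so it suffices to show that $f=0$. When $b_h\neq j$ and $b_i<\ell_i$ for all $i$, the sum $|b|$ takes all the values in $[0,\beta]$, except possibly one non-zero value. So (R1) and (R2) give $f=0$ on $[0,\beta+1]$. If $j\neq\ell_h-1$, then (R3) shows that $f$ is constant on $[\beta,\ell]$, and we are done. If $j=\ell_h-1$, we delete a one from the $h$-th block of the matrices realizing (R3) with $b=(\ell_i-1)_i$. This shows that $f$ is constant on $[\beta-1,\ell-1]$, so $f=0$ on $[0,\ell-1]$. As $\ell_i\leq\ell-1$, all the $g_i(\ell_i)$ vanish, and (R3) with $b=(\ell_i)_i$ gives $f(\ell)=0$.

The proof of Theorem \ref{theo:D} is complete. $\Box$

\subsection{Examples}

When $\bar\mu(A)=\emptyset$, the partition $\mu(A)$ is self-conjugate, since the relation in (\ref{eq:nu}) is symmetric.

\subsubsection*{The cone $\Scal(p,1)$, $p\geq2$}

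Here $B_1$ and $B_2$ are empty or equal to $\{1\}$ or $\{n\}$. The case $B_1=B_2=\{n\}$ is excluded by (\ref{eq:degrees}), because $\nu(A)\neq2$ when $\sharp A=2$. The other cases give five regular facets:
$$
x_1\geq s,\qquad x_1\geq t,\qquad x_1+x_2\geq s+t,\qquad x_1-x_n\geq|s-t| .
$$

\subsubsection*{The cone $\Tcal(p,1)$, $p\geq2$}

For $(r_1,r_2)=(1,0)$, we get Thompson's inequalities $s_j\leq x_j$ for $j\leq p$, and $x_{j+2}\leq s_j$ for $j\leq p-1$.

For $(r_1,r_2)=(p,1)$, all the $\bar\mu$ are empty. The self-conjugate partition $\mu(A)$ has a diagonal hook of arm $d$ exactly when $x_{n-d}$ has a minus sign in (\ref{eq:D}), and similarly for $\mu(B_1)$ and $s_{p-d}$. Condition iii) says that $\mu(A)=\mu(B_1)$ if $B_2=\{1\}$, and that $\mu(A)$ is $\mu(B_1)$ plus a diagonal box if $B_2=\{2\}$. We obtain
$$
\sum_{j=1}^{p}|s_j-x_{j+1}|\leq x_1-t,\qquad\sum_{j=1}^{p-1}|s_j-x_{j+1}|+s_p+x_{p+1}\leq x_1+t .
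$$
Each choice of signs for the absolute values is a facet. With the walls, $\Tcal(p,1)$ has exactly $3\cdot2^{p-1}+4p+1$ facets. For $p=2$, nine of the fifteen inequalities listed in \cite{P1} are needed.

\subsubsection*{Blocks of size $1\times1$}

Here $\bar\mu(A)=\emptyset$, and the first coefficient in iii) counts the standard tableaux of shape $\mu(A)$. So $\mu(A)$ is empty or a single box, and the latter forces $r=n$. Condition ii) excludes $r=n-1$. Writing $d_i=|X_{ii}|$, the regular facets are the Thompson-Sing inequalities
$$
\sum_{i\in I}d_i\leq x_1+\cdots+x_{\sharp I}\quad(\sharp I\neq0,n-1),\qquad\sum_{i\neq j}d_i-d_j\leq x_1+\cdots+x_{n-1}-x_n .
$$

\section{The cone $\Acal(p,q)$}\label{sec:A}

We return to $n=p+q$. As in \cite{P1}, $\Acal(p,q)=\Pi(G,\tG)$ for $G=U(p,q)$ and $\tG=GL_n(\C)$, with $\agot\simeq\R^q$ and $\tagot\simeq\R^n$. By \cite{LP,FFLP}, this cone is defined in the chamber by the inequalities
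\begin{equation}\label{eq:A}
|x|_I-|x|_{J^o}\geq2|s|_K,
\end{equation}
where $I,J,K\subset[q]$ have the same cardinality $r\geq1$ and $c^{\mu(K)}_{\mu(I),\mu(J)}\neq0$. The set $J^o$ is computed in $[n]$.

\begin{theorem}\label{theo:A}
The inequalities given by conditions {\rm a), b), c)} for $\Acal(p,q)$ are exactly the inequalities (\ref{eq:A}) with $c^{\mu(K)}_{\mu(I),\mu(J)}=1$. Together with those of the Weyl chamber, without $x_1\geq x_2$ if $n=2$, they form the minimal system of $\Acal(p,q)$.
\end{theorem}

{\em Proof:} Here $\Sigma$ is the restricted root system of $U(p,q)$, so $\zgot=0$. By Corollary \ref{cor:minimal}, the pairs satisfying a), b), c) correspond to the regular facets. Each of them is therefore one of the inequalities (\ref{eq:A}), for which $\tgam=1_I-1_{J^o}$ and $\gamma=1_K$. Such a $\gamma$ satisfies a). Since $I,J,K\subset[q]$, the only eigenvalue occurring in c) is $-1$. Its multiplicities are $2|\mu(K)|$ and $2|\mu(I)|+2|\mu(J)|$, so c) holds.

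The variety $\Fcal$ consists of the flags $V\subset V'$ of dimensions $r$ and $n-r$, and $\iota$ sends such a flag to the pair formed by it and its orthogonal flag. So b) concerns the intersection of three cells: the Schubert cell through $\C^K\subset\C^{(K^o)^c}$, and generic translates of the opposite cells through $\C^I\subset\C^{(J^o)^c}$ and $\C^J\subset\C^{(I^o)^c}$. We count as in Lemma \ref{lem:product}, with two generic flags instead of one. The conditions on $V'$ are given by the transposes of $\mu(K)$, $\mu(J)$, $\mu(I)$. The conditions on $V$ inside $V'$ are given by $\mu(K)$, $\mu(I)$, $\mu(J)$, because $[q]$ lies entirely below $[q]^o$. The intersection number is thus $\big(c^{\mu(K)}_{\mu(I),\mu(J)}\big)^2$, which proves the first claim.

For the walls, note that $(x,0)\in\Acal(p,q)$ for every decreasing $x$. If all the inequalities (\ref{eq:A}) are strict at $(x,0)$, the cone coincides with the chamber near this point, and the walls through it are facets. This is so when $x$ is regular, which settles the walls in $s$. When $x$ is generic on the wall $x_i=x_{i+1}$, equality in (\ref{eq:A}) requires $I=\{i\}$ and $J^o=\{i+1\}$. Then $i=p=q$ and $K=\{2q-1\}\subset[q]$, so $n=2$. In that case, $x_1\geq x_2$ follows from $x_1-x_2\geq2s_1$. $\Box$

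\section{Real and quaternionic matrices}\label{sec:real}

Let $\Dcal_\R$ and $\Dcal_\Hbb$ be defined like $\Dcal=\Dcal({\bf m},{\bf n})$, with real and quaternionic matrices.

\begin{theorem}\label{theo:fields}
We have $\Dcal_\R=\Dcal=\Dcal_\Hbb$ for all ${\bf m}$ and ${\bf n}$. In particular, Theorem \ref{theo:D} and Corollary \ref{cor:ST} hold over $\R$ and over $\Hbb$.
\end{theorem}

{\em Proof:} The inclusions $\Dcal_\R\subset\Dcal\subset\Dcal_\Hbb$ are clear, and so is the case $k=1$.

{\bf The inclusion $\Dcal_\Hbb\subset\Dcal$.} A quaternionic matrix $X$ defines a complex matrix $X_\C$ of twice the size, in which every singular value of $X$ and of its blocks is repeated. Take an inequality (\ref{eq:D}), and replace each element $a$ of $A$ and of the $B_i$ by $\{2a-1,2a\}$. This doubles the rows and the columns of the partitions $\mu$, so the coefficient stays non-zero by (L1). Applying (L3) to $\widehat{X_\C}$ gives twice the inequality (\ref{eq:D}) for $X$.

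{\bf The inclusion $\Dcal\subset\Dcal_\R$.} Let $\Dcal^+\subset\Dcal_\R$ be the set of points given by real matrices $X$ such that those of $X,X_{11},\ldots,X_{kk}$ which are square have non-negative determinant. Consider the pair $\prod SO_0(m_i,n_i)\subset SO_0(m,n)$. Its chambers record the singular values, the last one carrying the sign of the determinant in the square case. So $\Dcal^+$ is the intersection of the cone of this pair with the non-negative orthant. By Proposition \ref{prop:semi}, $\Dcal^+$ is convex.

Changing the sign of a row or of a column affects no singular value. We can use a row of each square block to make its determinant non-negative. If some block is singular or is not square, we can then use one of its rows or columns to adjust the sign of $\det X$. Therefore:
\begin{itemize}
\item[$(*)$] a real matrix $X$ gives a point of $\Dcal^+$, unless all the blocks are square and $\det X\prod_i\det X_{ii}<0$.
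\end{itemize}

We prove that $\Dcal=\Dcal^+$ by induction on $N$, the case of at most one block being trivial. By convexity, it suffices to treat a point $y=(x;s^1,\ldots,s^k)$ spanning an extreme ray of $\Dcal$.

Suppose that $y$ lies on no regular facet. Then $\Dcal$ coincides with the chamber near $y$, so $y$ spans an edge of the chamber. Since $x=0$ forces $s^i=0$, we have $y=(\varpi_a;0,\ldots,0)$ up to a scalar. There is thus a complex matrix of rank $a$ with zero diagonal blocks. A non-zero term in the expansion of a non-zero $a\times a$ minor yields a partial permutation matrix with the same properties. By $(*)$, $y\in\Dcal^+$.

Suppose now that $y$ lies on the facet (\ref{eq:D}). After acting by $K$, we may assume that $\gamma=\widehat{E}$, where $E$ is block diagonal with blocks $I_{r_i}\oplus0$. By the last assertion of Theorem \ref{theo:main}, $y$ is given by a matrix $X$ such that $\widehat{X}$ commutes with $\widehat{E}$, and $\widehat{X}$ has eigenvalues $(\widehat{x}_a)_{a\in A}$ on the eigenspace $\gamma=1$. Up to reordering rows and columns, this means that $X=X'\oplus X''$, where:
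\begin{itemize}
\item $X'$ is Hermitian of size $r$, with eigenvalues $(\widehat{x}_a)_{a\in A}$, and its diagonal blocks $X'_{ii}$ have eigenvalues $(\widehat{s^i}_b)_{b\in B_i}$;
\item $X''$ has diagonal blocks of sizes $(m_i-r_i)\times(n_i-r_i)$.
\end{itemize}
By Theorem \ref{theo:OSS} for $\prod GL_{r_i}(\R)\subset GL_r(\R)$, we can replace $X'$ by a real symmetric matrix with the same spectral data. By induction, after discarding the blocks of size $0\times0$, we can replace $X''$ by a real matrix whose relevant determinants are non-negative. The resulting real matrix still gives the point $y$.

It remains to check the sign in $(*)$ when all the blocks are square. Rows and columns are then reordered by the same permutation, so the determinants are multiplicative. By (\ref{eq:nu}), $\nu(A)$ has the parity of the number of elements $a\in A$ with $2a>N+1$. These are the elements for which $\widehat{x}_a$ carries a minus sign, and the same holds for the $B_i$. By (\ref{eq:degrees}), the total number of minus signs is even. Hence $\det X'\prod_i\det X'_{ii}\geq0$, and $y\in\Dcal^+$. $\Box$

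{\small
\begin{thebibliography}{99}

\bibitem{BK} P. Belkale and S. Kumar, {\em Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. {\bf 166} (2006), 185--228.

\bibitem{BS} A. Berenstein and R. Sjamaar, {\em Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion}, J. Amer. Math. Soc. {\bf 13} (2000), 433--466.

\bibitem{Brion} M. Brion, {\em Restriction de repr\'esentations et projections d'orbites coadjointes (d'apr\`es Belkale, Kumar et Ressayre)}, S\'eminaire Bourbaki, Ast\'erisque {\bf 352} (2013).

\bibitem{FFLP} S. Fomin, W. Fulton, C.-K. Li and Y.-T. Poon, {\em Eigenvalues, singular values, and Littlewood-Richardson coefficients}, Amer. J. Math. {\bf 127} (2005), 101--127.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, {\em Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. {\bf 81} (2009), 297--354.

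\bibitem{Kl} S. Kleiman, {\em The transversality of a general translate}, Compositio Math. {\bf 28} (1974), 287--297.

\bibitem{KKV} F. Knop, H. Kraft, D. Luna and T. Vust, {\em Local properties of algebraic group actions}; F. Knop, H. Kraft and T. Vust, {\em The Picard group of a $G$-variety}. Both in Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. {\bf 13}, Birkh\"auser, 1989.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, {\em The honeycomb model of $GL_n(\C)$ tensor products II}, J. Amer. Math. Soc. {\bf 17} (2004), 19--48.

\bibitem{LP} C.-K. Li and Y.-T. Poon, {\em Off-diagonal submatrices of a Hermitian matrix}, Proc. Amer. Math. Soc. {\bf 132} (2004), 2849--2856.

\bibitem{LT} Y. Luan and T.-Y. Tam, {\em Geometric proofs of Thompson's diagonal theorems}, arXiv:2611.38864.

\bibitem{OSS} L. O'Shea and R. Sjamaar, {\em Moment maps and Riemannian symmetric pairs}, Math. Ann. {\bf 317} (2000), 415--457.

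\bibitem{P1} P.-E. Paradan, {\em Eigenvalues, singular values, and the O'Shea-Sjamaar Theorem}, arXiv:2303.11653.

\bibitem{P2} P.-E. Paradan, {\em Moment polytopes in real symplectic geometry II: applications to singular value inequalities}, arXiv:2111.13399.

\bibitem{P3} P.-E. Paradan, {\em Polytopes de Kirwan dans le cadre r\'eel}, arXiv:2512.19158.

\bibitem{R10} N. Ressayre, {\em Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. {\bf 180} (2010), 389--441.

\bibitem{R11} N. Ressayre, {\em Geometric invariant theory and generalized eigenvalue problem II}, Ann. Inst. Fourier {\bf 61} (2011), 1467--1491.

\bibitem{RR} N. Ressayre and E. Richmond, {\em Branching Schubert calculus and the Belkale-Kumar product on cohomology}, Proc. Amer. Math. Soc. {\bf 139} (2011), 835--848.

\bibitem{Sing} F.-Y. Sing, {\em Some results on matrices with prescribed diagonal elements and singular values}, Canad. Math. Bull. {\bf 19} (1976).

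\bibitem{T72} R.~C. Thompson, {\em Principal submatrices IX: interlacing inequalities for singular values of submatrices}, Linear Algebra Appl. {\bf 5} (1972), 1--12.

\bibitem{T77} R.~C. Thompson, {\em Singular values, diagonal elements, and convexity}, SIAM J. Appl. Math. {\bf 32} (1977), 39--63.

\bibitem{VW} M. Vergne and M. Walter, {\em Inequalities for moment cones of finite-dimensional representations}, J. Symplectic Geom. {\bf 15} (2017), 1209--1250.

\end{thebibliography}
}

\end{document}
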